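\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tO}{\widetilde{O}}

\title{Allocating at the Cost of Pricing\\ in Strong-Substitutes Product-Mix Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a faster algorithm for the allocation problem of the strong-substitutes product-mix auction. Given clearing prices for $n$ goods and a list $\B$ of positive and negative bids from a set $J$ of bidders, it divides the supply deterministically in $\tO(n^2|\B|+n^3)$ arithmetic operations, whatever the values and weights of the bids. This matches the best known bound for one submodular minimisation. The algorithm of Baldwin, Goldberg, Klemperer and Lock performs $O(n^2|J|)$ such minimisations.

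We reduce allocation to $O(\log^2(n|J|))$ price computations, and solve these with a new deterministic cutting plane method that needs only rank-one matrix updates. The same tools minimise a submodular function, and find a common base of two polymatroids, deterministically with $\tO(n^2)$ function evaluations and $\tO(n^3)$ further operations.
\end{abstract}

\paragraph{Keywords:} product-mix auction, competitive equilibrium, strong substitutes, cutting plane method, submodular minimisation, polymatroid intersection

\section{Introduction}

This paper studies the step of a product-mix auction that follows the setting of prices: deciding who receives what. We show that it can be carried out with a number of passes over the bids that is nearly linear in the number of goods. Neither randomness nor a bound on the quantities traded is needed.

The product-mix auction \citep{Kle10} sells many units of each of $n$ goods at uniform prices. A bid states a value for every good and a quantity, called its weight. It is accepted on a good whose value exceeds its price by the most, or rejected if every price is too high. A bid of negative weight cancels part of the demand created by the same bidder's other bids. This lets bidders express strong-substitutes preferences that positive bids cannot.

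At clearing prices many bids may be tied. The ties must be resolved so that the supply is exhausted and every bidder receives a bundle she demands. For positive bids this is a flow problem, but negative bids cannot be treated one at a time.

\begin{example}[adapted from \citealp{BGKL}]
One unit of each of two goods is for sale. Two bidders each submit the bids $(1,3)$, $(3,1)$ and $(5,5)$ with weight $1$, and $(3,3)$ with weight $-1$. At prices $(3,3)$ each demands the bundles $(1,0)$, $(0,1)$ and $(1,1)$, so the market clears. Rejecting a bidder's first two bids and accepting the other two on good~1 respects every individual bid. Yet it leaves her with nothing, which she does not demand. No other clearing prices remove the ties, since the bidders are identical and the supply is odd.
\end{example}

The main theorem of \citet[Section 4.5]{BGKL} solves this allocation problem in time
\begin{equation}\label{eq:old}
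O\bigl(n^2|J|\,(\alpha(n)\,n|\B|+T(n))\bigr),
\end{equation}
where $J$ is the set of bidders, $\B$ is the list of bids, $\alpha$ is the inverse Ackermann function, and $T(n)$ is the cost of one submodular function minimisation (SFM). The fastest strongly polynomial SFM algorithm known is the randomised one of \citet{EN}. Even if each function evaluation is charged only $O(|\B|)$, it gives $T(n)=\tO(n^2|\B|+n^3)$, and \eqref{eq:old} becomes $\tO(n^4|J||\B|+n^5|J|)$. Throughout, $\tO$ hides powers of $\log(n|J|)$.

\paragraph{Our contributions.}
Our main result, Theorem~\ref{thm:main}, is a deterministic allocation algorithm that takes
\[
\tO(n^2|\B|+n^3)
\]
operations. Up to logarithmic factors, this improves on the bound above by a factor of $n^2|J|$. Bids may have arbitrary integer weights, and each counts once in $|\B|$. The algorithm needs only $\tO(n)$ demand queries to each bidder, so it also applies to multi-unit valuations given by demand oracles.

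Section~\ref{sec:prices} supplies the price-finding routine on which this rests. Its core is a cutting plane method that fits a point to the cuts by least squares and occasionally rescales a cut. For the usual feasibility problem with outer radius $R$ and inner radius $\varepsilon$, it makes $O(n\log\kappa)$ oracle calls and takes $O(n^3\log^2\kappa)$ further operations, where $\kappa=2nR/\varepsilon$. To our knowledge, every earlier method with $O(n\log\kappa)$ calls and cubic dependence on $n$ is randomised. By keeping the queries away from ties, we use the method to find the least clearing prices exactly, at a cost that does not depend on the weights.

Section~\ref{sec:allocation} reduces allocation to $O(\log^2(n|J|))$ price computations. \citet[Section 2.5]{BGKL} observe that one perturbation breaking all possible ties needs exponentially fine increments, and they perturb one bidder on one good at a time. We perturb all bidders at once by polynomially bounded integers. Logarithmically many such rounds halve the number of independent cycles of ties.

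We count operations in exact arithmetic, as do \citet{EN} and \citet{JLSZ}. We do not bound bit lengths, and we have not implemented the algorithms.

\paragraph{Related work.}
\citet{MT03} compute allocations from valuation oracles by way of submodular flows. \citet{PLW} use cutting planes to find clearing prices with a near-linear number of aggregate demand queries. Their allocation method uses valuation oracles and, as \citet{BGKL} point out, does not cover multi-unit markets such as the one in our example. \citet{ENPRVV} solve the underlying polymatroid sum problem with $O(|J|n^3)$ calls to an exchange oracle, which a bid list does not directly provide. The closest precedent for our bound is the submodular flow bound of \citet{LSW}, with $\tO(n^2)$ evaluations and $\tO(n^3)$ further operations for polynomially bounded data. Allocation between two bidders is a special case of that problem. Their method is randomised, and its cost grows with the logarithm of the capacities.

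The deterministic cutting plane method of \citet{Vai96} takes $O(n^{\omega+1}\log\kappa)$ operations, where $\omega$ is the matrix multiplication exponent. \citet{LSW} and \citet{JLSW} reach cubic dependence on $n$ by randomised sketching; see also the revised analysis of \citet{JLSZ}. Our design started from the analytic centre method of \citet{AV95}. That method also stores a scale with each cut, raises it when the centre has moved away, and counts cuts with a determinant. We replace their barrier by a quadratic, rescale in a way that leaves the centre fixed, and never delete a cut. Without rescaling, our update is recursive least squares, as in the online Newton step of \citet{HAK}.

\citet{Jia22} shows that a cutting plane method can continue without restarting when an integer relation is discovered. \citet{EN} do this efficiently for SFM by deducing implications between elements. Their deterministic version uses $O(n^2\log n)$ evaluations and $\tO(n^{\omega+1})$ further operations. We lower the second bound to $\tO(n^3)$, at the price of one more logarithm in the first.

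The graph of ties in Section~\ref{sec:allocation}, and the idea of shifting bids and recomputing prices, come from \citet{BGKL}. Removing short cycles in rounds by giving them non-zero circulation is due to \citet{FGT}. It has been combined with optimisation oracles for matching by \citet{GG} and \citet{AnV}, and for matroid intersection by \citet{GGR}.

\section{Preliminaries}

The goods are $1,\dots,n$. A rejected bid is regarded as accepted on an extra good $0$. We put $V=\{0,\dots,n\}$ and $N=n+1$. A price or value vector $p\in\R^n$ is extended by $p_0=0$. We write $e^S\in\R^V$ for the indicator of $S$, and $x(S)=\sum_{i\in S}x_i$. The norm $\|\cdot\|$ is Euclidean, and $\|x\|_H=\sqrt{x^\top Hx}$. An \emph{operation} is an exact arithmetic operation, comparison or square root.

\subsection{Base polytopes}

A submodular function $\rho$ on $V$ with $\rho(\emptyset)=0$ has the \emph{base polytope}
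\[
Q=\{x\in\R^V : x(S)\le\rho(S)\text{ for all }S,\ x(V)=\rho(V)\}.
\]
The \emph{greedy vector} of a total order on $V$ is the vector $x$ with $x(S)=\rho(S)$ for every initial segment $S$. The greedy vectors are exactly the vertices of $Q$ \citep{Edm70}. A \emph{greedy query} asks for the greedy vector of a given order.

For an ordered partition $\C=(C_1,\dots,C_k)$ of $V$ into \emph{blocks}, let $Q[\C]$ be the face of $Q$ on which $x(S)=\rho(S)$ for all $S=C_1\cup\dots\cup C_l$. It contains the greedy vector of any order that lists the blocks in sequence, and $x(C_l)$ is constant on it. For $d\in\R^V$, let $\C|d$ be obtained by splitting each block into the level sets of $d$, listed by decreasing value. The next lemma is standard, and is proved in Appendix~\ref{app:faces}.

\begin{lemma}\label{lem:faces}
The maximisers of $d\cdot x$ over $Q[\C]$ are the points of $Q[\C|d]$.
\end{lemma}

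\subsection{Bids and their demand}

A bid is a vector $b\in\Z^n$ with a weight $w(b)\in\Z$. At prices $p$ it demands the set $I_b$ of goods $i\in V$ that maximise $b_i-p_i$. A list $\B$ is \emph{valid} if the function
\[
f_\B(p)=\sum_{b\in\B}w(b)\max_{i\in V}(b_i-p_i)
\]
is convex. \citet[Theorem 1]{BGKL} show that valid lists represent strong-substitutes valuations. If no bid is tied at $p$, the list demands the bundle $\sum_b w(b)e^{I_b}$. In general, its demand set $D_\B(p)$ consists of the integer points in the convex hull of the bundles demanded at untied prices arbitrarily near $p$. Our bundles thus include a coordinate for good $0$, and their entries sum to the total weight of the list.

\begin{lemma}\label{lem:demand}
Let $\B$ be valid, fix $p$, and let $\rho(S)$ be the total weight of the bids with $I_b\cap S\ne\emptyset$. Then $\rho$ is submodular, and $D_\B(p)$ is the set of integer points of its base polytope. A greedy query takes $O(n|\B|)$ operations.
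\end{lemma}
\begin{proof}
For $d\in\R^V$ let $h(d)=\sum_b w(b)\max_{i\in I_b}d_i$. Up to a linear function of $d$, this is the derivative of $f_\B$ at $p$ in direction $d_0e^V-d$. So $h$ is convex and positively homogeneous. Considering each bid separately gives $h(e^S)=\rho(S)$ and $h(e^S+e^T)=\rho(S\cup T)+\rho(S\cap T)$. Subadditivity of $h$ now gives submodularity.

The greedy vector of an order is obtained by accepting each bid on the first good of $I_b$. These are exactly the bundles demanded at untied prices near $p$, where goods are ordered by how far their prices have fallen.
\end{proof}

\subsection{The two problems}

Each bidder $j\in J$ submits a non-empty valid list $\B^j$, and $\B$ is their concatenation. The supply is a non-negative integer vector $(t_1,\dots,t_n)$. We define $t_0$ so that $t(V)$ is the total weight of $\B$. Prices $p$ are \emph{clearing} if $t\in D_\B(p)$.

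\begin{description}
\item[Price-finding.] Compute the component-wise least clearing prices.
\item[Allocation.] Given clearing prices $p$, compute bundles $x^j\in D_{\B^j}(p)$ with $\sum_j x^j=t$.
\end{description}

For price-finding we assume, as \citet{BGKL} do, that the auctioneer places a reserve bid at $0$ whose weight exceeds the total supply. Let $M\ge1$ bound the entries of the bids. The clearing prices are then the minimisers of $f_\B(p)+t\cdot p$, and there is a least one, which is integral and lies in $[0,M]^n$ \citep[Section 2.5 and Appendix C]{BGKL}.

A greedy vector of $\B$ is the sum of the bidders' greedy vectors for the same order. By Lemma~\ref{lem:demand}, allocation is therefore a special case of the following problem.

\begin{description}
\item[Decomposition.] We are given greedy queries to the base polytopes $Q_j$ of integer-valued submodular functions, and an integer point $t\in\sum_{j\in J}Q_j$. Compute integer points $x^j\in Q_j$ with $\sum_j x^j=t$.
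\end{description}

\section{Computing clearing prices}\label{sec:prices}

For $i,k\in V$, let $v^{ik}\in\R^n$ be the vector with $v^{ik}\cdot x=x_i-x_k$, where $x_0=0$. For $i\ne k$ we call it a \emph{root}. A \emph{cell} is a connected component of the set of points $x$ at which no $x_i-x_k$ with $i\neq k$ is an integer. A function is \emph{cellwise affine} if it is affine on every cell. Since bids are integral, $f_\B(p)+t\cdot p$ has this property. We minimise any convex, cellwise affine function from its subgradients, at a cost independent of their size.

\subsection{A least-squares cutting plane method}

We look for an unknown point $x^*$ with $\|x^*\|\le R$. The method stores \emph{cuts} $(y^h,a^h)$, for $h=1,\dots,m$, each with a \emph{scale} $\sigma_h>0$. Cut $h$ expresses that $a^h\cdot(y^h-x^*)$ is positive. Define
\[
r_h(x)=1-\frac{a^h\cdot(y^h-x)}{\sigma_h},\qquad
\Phi(x)=\frac{\|x\|^2}{R^2}+\sum_h r_h(x)^2,\qquad
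H=\frac{I}{R^2}+\sum_h\frac{a^h(a^h)^\top}{\sigma_h^2}.
\]
The \emph{centre} $z$ is the minimiser of $\Phi$, and $r_h=r_h(z)$ is the \emph{residual} of cut $h$. Thus $\Phi(x)=\Phi(z)+\|x-z\|_H^2$, and $z$ is characterised by
\begin{equation}\label{eq:stationary}
\frac{z}{R^2}+\sum_h\frac{r_h}{\sigma_h}\,a^h=0.
\end{equation}
Initially $m=0$ and $z=0$. Algorithm~\ref{alg:cut} adds a cut and keeps all residuals positive.

\begin{algorithm}[htb]
\caption{\textsc{Cut}$(y,a)$}\label{alg:cut}
\begin{algorithmic}[1]
\State \textbf{Input:} A point $y$ with $\|y-z\|_H\le 1/8$, and a vector $a\ne0$.
\State Store $(y,a)$ with scale $\sigma=4\|a\|_{H^{-1}}$, and update $H^{-1}$, $z$ and the residuals.
\ForAll{cuts $h$ with $r_h<1/4$}
\State \emph{Reflect} $h$: multiply $\sigma_h$ by $(1-r_h)/r_h$, and update $H^{-1}$ and $r_h$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:reflect}
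\textsc{Cut} is well defined, and reflections do not move $z$. After each call, every residual is at least $1/4$. After $m$ calls with $\nu$ reflections in total, $\Phi(z)\ge 7m/8+\nu/2$.
\end{lemma}
\begin{proof}
We use induction on $m$. Let $z,H,\Phi$ be as at the start of a call, and put $\bar a=a/\sigma$. Then $\|\bar a\|_{H^{-1}}=1/4$, so $r=1-\bar a\cdot(y-z)$ lies in $[31/32,33/32]$. Line 2 replaces $\Phi(x)$ by
\[
\Phi(z)+\|x-z\|_H^2+\bigl(r+\bar a\cdot(x-z)\bigr)^2 .
\]
This is minimised at $z'=z-\frac{16}{17}rH^{-1}\bar a$, where its value exceeds $\Phi(z)$ by $\frac{16}{17}r^2>\frac78$. The new cut has residual $\frac{16}{17}r>\frac14$. Each old cut satisfies $\|a^h/\sigma_h\|_{H^{-1}}\le1$, so its residual changes by at most
\[
\|z'-z\|_H=\tfrac{4}{17}r\le\tfrac{33}{136}<\tfrac14 .
\]
Hence all residuals are positive after line 2.

Now reflect a cut with $0<r_h<1/4$. Its slack at the centre is $(1-r_h)\sigma_h$. Dividing by the new scale gives $r_h$, so its residual at that point becomes $1-r_h$. The ratio of residual to scale is therefore unchanged. By \eqref{eq:stationary}, the centre does not move. The value $\Phi(z)$ grows by $(1-r_h)^2-r_h^2=1-2r_h>1/2$.
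\end{proof}

The existence of $x^*$ gives an upper bound on $\Phi(z)$ that almost meets this lower bound. It follows that most cuts are never reflected.

\begin{proposition}\label{prop:cut}
Let $\|x^*\|\le R$ and $0<\varepsilon\le R$. Suppose that \textsc{Cut} has been called $m$ times, each time with $a\cdot(y-x^*)\ge\varepsilon\|a\|$. Then
\begin{enumerate}
\item $\|x^*-z\|_H\le 2(m+1)$ and $\|z\|\le R\sqrt{m+1}$;
\item $m=O(n\log(2nR/\varepsilon))$;
\item the calls take $O(mn^2+m^2n)$ operations in total.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $s_h=a^h\cdot(y^h-x^*)/\sigma_h\ge0$, so that $r_h(x^*)=1-s_h$. Take the inner product of \eqref{eq:stationary} with $x^*-z$, rearrange, and apply Cauchy--Schwarz:
\[
\Phi(z)+\sum_h r_hs_h=\frac{z\cdot x^*}{R^2}+\sum_h r_h
\le\frac{\|z\|}{R}+\sum_h r_h\le\sqrt{(m+1)\Phi(z)} .
\]
The terms $r_hs_h$ are non-negative, so $\Phi(z)\le m+1$. Moreover, $\sqrt{(m+1)\phi}-\phi\le(m+1)/4$ for all $\phi\ge0$, and $r_h\ge1/4$. Together with Lemma~\ref{lem:reflect}, this gives
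\begin{equation}\label{eq:few}
\sum_h s_h\le m+1,\qquad \nu\le m/4+2 .
\end{equation}
Part 1 follows from $\|z\|^2/R^2\le\Phi(z)$ and
\[
\|x^*-z\|_H^2\le\Phi(x^*)\le 1+m+(m+1)^2 .
\]

For part 2, let $A$ be the set of cuts that have never been reflected, so $|A|\ge 3m/4-2$. Starting from $I/R^2$, add the matrices $a^h(a^h)^\top/\sigma_h^2$ for $h\in A$ in chronological order, and call the result $H^\circ$. The scales of these cuts have never changed. So the partial sum preceding $h$ is at most, in the semidefinite order, the matrix $H$ held when $h$ was inserted. By the choice of $\sigma_h$ and the matrix determinant lemma, adding $h$ multiplies the determinant by at least $17/16$.

On the other hand, \eqref{eq:few} gives $\|a^h\|/\sigma_h\le s_h/\varepsilon\le(m+1)/\varepsilon$. Every eigenvalue of $R^2H^\circ$ is therefore at most $(m+1)^3R^2/\varepsilon^2$. Comparing the two bounds on the determinant,
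\[
(3m/4-2)\ln(17/16)\le 3n\ln(m+1)+2n\ln(R/\varepsilon),
\]
which implies part 2.

Finally, there are $m+\nu=O(m)$ rank-one changes to $H$. Each costs $O(n^2)$ by the Sherman--Morrison formula. Recomputing the residuals costs $O(mn)$ per call.
\end{proof}

Taking $y=z$ solves the standard feasibility problem. Suppose that a convex set lies within distance $R$ of the origin and contains a ball of radius $\varepsilon$ about $x^*$. Any hyperplane separating $z$ from the set gives a cut as in Proposition~\ref{prop:cut}. So the centre enters the set after $O(n\log\kappa)$ oracle calls and $O(n^3\log^2\kappa)$ operations, where $\kappa=2nR/\varepsilon$.

\subsection{Keeping queries away from ties}

A subgradient taken well inside a cell gives a cut with a margin, however large or small the subgradient is. We use the freedom in the choice of $y$ to find such a point. The following lemma is proved in Appendix~\ref{app:combine}.

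\begin{lemma}\label{lem:combine}
Given $d,d'\in\R^n$, we can find in $O(N\log^2N)$ operations a number $\tau\in(0,1)$ such that every root $v$ satisfies
\[
|v\cdot(d+\tau d')|\ge\max\{|v\cdot d|,|v\cdot d'|\}/(4N^2).
\]
\end{lemma}

\begin{lemma}\label{lem:generic}
Let $R\ge1$ and $0<\theta\le1$. Suppose that $z$ and $H^{-1}\preceq R^2I$ are given, with a set $\mathcal R$ of at most $\binom N2$ roots satisfying $v^\top H^{-1}v\ge\theta$. Put
\[
\eta=\frac{\theta}{16nR^2N^2\,(4N^2)^{\lceil\log_2n\rceil}} .
\]
With $O(N^2\log^2N)$ operations and $O(N^2)$ roundings to an integer, we can find $y$ such that $\|y-z\|_H\le1/8$ and $v\cdot y$ is at distance at least $\eta$ from $\Z$ for all $v\in\mathcal R$.
\end{lemma}
\begin{proof}
For $v=v^{ik}\in\mathcal R$ we have $v^\top H^{-1}v=v\cdot H^{-1}v^{i0}-v\cdot H^{-1}v^{k0}$. So some column $d$ of $H^{-1}$ has $|v\cdot d|\ge\theta/2$. Combine the $n$ columns with Lemma~\ref{lem:combine} along a binary tree of depth $\lceil\log_2n\rceil$. The result is $H^{-1}\xi$ for some $\xi\in(0,1]^n$. Let $u=H^{-1}\xi/(8nR^2)$. Then $\|u\|_H\le1/(8R)$, hence $\|u\|\le1/8$, and
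\[
N^2\eta\le|v\cdot u|\le1/4\qquad(v\in\mathcal R).
\]
As $\tau$ runs over $[0,1]$, the number $v\cdot(z+\tau u)$ comes closer than $\eta$ to at most one integer. It does so on an interval of length at most $2/N^2$. These intervals have total length less than $1$. Sorting their endpoints finds a $\tau\in[0,1]$ outside all of them, and we take $y=z+\tau u$.
\end{proof}

\subsection{Exact minimisation}

Let $x^*$ be a fixed, unknown, integral minimiser of $G$. Algorithm~\ref{alg:min} partitions $V$ into \emph{groups}, within which all differences $x^*_i-x^*_k$ are known. Each group has a \emph{representative}, and $0$ always represents its own group. For $x\in\R^n$, let $\iota(x)$ be the point that agrees with $x$ on the representatives and has the known differences within each group.

\begin{algorithm}[htb]
\caption{\textsc{Minimise}$(G,K)$}\label{alg:min}
\begin{algorithmic}[1]
\State Start with singleton groups, $R=nK$ and no cuts.
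\Loop
\State Let $\theta=1/(16(m+1)^2)$, where $m$ is the current number of cuts.
\While{distinct representatives $i,k$ satisfy $(v^{ik})^\top H^{-1}v^{ik}<\theta$}
\State Record $x^*_i-x^*_k$ as the integer nearest to $z_i-z_k$, and merge the two groups.
\EndWhile
\State If one group remains, \Return $x^*$.
\State Choose $y$ by Lemma~\ref{lem:generic}, with one root for each pair of representatives.
\State Query a subgradient $g$ of $G$ at $\iota(y)$.
\State Let $a_i$ be the sum of $g$ over the group of $i$ for each representative $i\ne0$, and $0$ elsewhere.
\State If $a=0$, \Return $\iota(\lfloor y\rfloor)$. Otherwise call \textsc{Cut}$(y,a)$.
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:min}
Let $G:\R^n\to\R$ be convex and cellwise affine, with an integral minimiser $x^*\in[-K,K]^n$, where $K\ge1$. Put $\Lambda=\log_2K+\log_2^2(2n)$. Then \textsc{Minimise} finds an integral minimiser with $O(n\Lambda)$ subgradient queries and $O(n^3\Lambda^2)$ further operations. If $x^*$ is the component-wise least minimiser, a variant with the same bounds returns $x^*$.
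\end{theorem}
\begin{proof}
We show by induction that the recorded differences are correct, and that each cut satisfies
\begin{equation}\label{eq:margin}
a\cdot(y-x^*)\ge\tfrac12\eta\,\|a\|,
\end{equation}
where $\eta$ is the value from Lemma~\ref{lem:generic} in that iteration.

If a root $v$ passes the test in line 4, Proposition~\ref{prop:cut} gives $|v\cdot(x^*-z)|<2(m+1)\sqrt\theta=1/2$. As $v\cdot x^*$ is an integer, line 5 is correct. Consequently $\iota(x^*)=x^*$, and $x^*$ minimises the convex function $\bar G=G\circ\iota$. By the chain rule, $a$ is a subgradient of $\bar G$ at $y$.

Let $X$ be the set of points $x$ such that, for all distinct representatives $i,k$, the numbers $x_i-x_k$ and $y_i-y_k$ lie strictly between the same two consecutive integers. This convex set contains the ball of radius $\eta/2$ about $y$, and its closure contains $\lfloor y\rfloor$. On $\iota(X)$, each coordinate difference is either a constant integer or confined between two consecutive integers. So $\iota(X)$ lies in the closure of one cell. Thus $\bar G$ is affine on the closure of $X$, with gradient $a$.

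If $a=0$, then $y$ and $\lfloor y\rfloor$ both minimise $\bar G$, and the output is correct. Otherwise,
\[
a\cdot(y-x^*)\ \ge\ \bar G(y)-\bar G(x^*)\ \ge\ \bar G(y)-\bar G\Bigl(y-\frac{\eta\,a}{2\|a\|}\Bigr)\ =\ \tfrac12\eta\,\|a\|,
\]
which is \eqref{eq:margin}.

To find the least minimiser, we change only the case $a=0$. We pick a representative $i\ne0$ and call \textsc{Cut}$(y,v^{i0})$. The point $\iota(y-\frac\eta2v^{i0})$ minimises $G$, so $x^*_i\le y_i-\eta/2$, and \eqref{eq:margin} holds for this cut too.

After $m$ cuts, all the margins $\eta/2$ are at least some $\varepsilon$ with $\log(1/\varepsilon)=O(\Lambda+\log(m+1))$. Proposition~\ref{prop:cut} gives $m=O(n(\Lambda+\log(m+1)))$, and hence $m=O(n\Lambda)$. It also shows that the numbers we round have size $2^{O(\Lambda)}$, so each rounding takes $O(\Lambda)$ operations by binary search. The calls to \textsc{Cut} take $O(n^3\Lambda^2)$ operations in total, and the other work takes $O(n^2\Lambda)$ per iteration.
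\end{proof}

A subgradient of $f_\B(p)+t\cdot p$ is $t-x$, restricted to goods $1,\dots,n$, where $x$ is any greedy vector of $\B$ at $p$. This gives the following result.

\begin{corollary}\label{cor:prices}
The least clearing prices can be computed deterministically in $O(n^2|\B|\Lambda+n^3\Lambda^2)$ operations, where $\Lambda=\log_2M+\log_2^2(2n)$.
\end{corollary}

For comparison, the binary search method of \citet{BGKL} takes time $O(n^2|\B|^2\log M+n|\B|T(n))$, with a bid of weight $w$ counted $|w|$ times.

\section{Allocating the supply}\label{sec:allocation}

We now solve the decomposition problem. Algorithm~\ref{alg:allocate} restricts each bidder to smaller and smaller faces of her polytope, always ensuring that a solution survives. Section~\ref{sec:graph} defines a graph $\Gamma$ that records the remaining freedom, and shows that the solution can be read off once $\Gamma$ is a forest. Section~\ref{sec:shift} describes the procedure \textsc{Shift}, which uses one price computation to shrink the faces. Section~\ref{sec:cycles} shows that each pass through the while loop halves the number of independent cycles.

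\begin{algorithm}[htb]
\caption{\textsc{Allocate}}\label{alg:allocate}
\begin{algorithmic}[1]
\State Give every bidder the ordered partition $\C^j=(V)$.
\While{$\Gamma$ contains a cycle}
\State Choose a spanning forest of $\Gamma$, and number the other edges $1,\dots,\mu$.
\State Choose a prime $P$ with $\mu<P\le2\mu$.
\For{$k=0,\dots,2\lfloor\log_2\mu\rfloor+2$}
\State Set $c$ to $e^k\bmod P$ on the edge numbered $e$, and to $0$ on the forest edges.
\State Call \textsc{Shift}$(c)$.
\EndFor
\EndWhile
\State \Return the solution given by Lemma~\ref{lem:peel}.
\end{algorithmic}
\end{algorithm}

\subsection{The block graph}\label{sec:graph}

A \emph{state} assigns an ordered partition $\C^j$ of $V$ to each bidder. A \emph{solution} of the state is a family of real vectors $x^j\in Q_j[\C^j]$ with $\sum_jx^j=t$. The state is \emph{feasible} if it has a solution. The initial state is feasible by assumption.

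The \emph{block graph} $\Gamma$ is bipartite. Its vertices are the goods $i\in V$ and the pairs $(j,C)$ with $C\in\C^j$. For each $(j,i)\in J\times V$, it has an edge joining $i$ to the block of $\C^j$ that contains $i$. Refining the partitions splits vertices of $\Gamma$ but keeps the edge set $J\times V$. Let $\mu(\Gamma)$ be the number of edges outside a spanning forest.

\begin{lemma}\label{lem:peel}
If the state is feasible and $\Gamma$ is a forest, then the solution is unique and integral. It can be found with one greedy query to each bidder and $O(n|J|)$ operations.
\end{lemma}
\begin{proof}
Regard a solution as placing the label $x^j_i$ on edge $(j,i)$. The labels at good $i$ sum to $t_i$. The labels at $(j,C)$ sum to the constant value of $x(C)$ on $Q_j[\C^j]$. This value is an integer, and one greedy query reveals it for all of bidder $j$'s blocks. In a forest the vertex sums determine the labels: assign a leaf's sum to its edge, subtract it at the other end, delete the edge, and repeat. All the labels obtained are integers.
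\end{proof}

\subsection{Shifting all bidders at once}\label{sec:shift}

Let $c=(c^j_i)$ have integer entries in $[0,U]$, where $U\ge1$. We think of $c^j_i$ as an infinitesimal addition to bidder $j$'s value for good $i$. The corresponding change $q\in\R^n$ in prices minimises
\[
G(q)=t\cdot q+\sum_{j\in J}\ \max_{x\in Q_j[\C^j]}(c^j-q)\cdot x .
\]
The procedure \textsc{Shift}$(c)$ computes $q=\textsc{Minimise}(G,nU)$ and replaces each $\C^j$ by $\C^j|(c^j-q)$. By Lemma~\ref{lem:faces}, a subgradient of $G$ is obtained by sorting and making one greedy query for each bidder.

\begin{lemma}\label{lem:shift}
If the state is feasible, then $G$ satisfies the hypotheses of Theorem~\ref{thm:min} with $K=nU$. The state after \textsc{Shift}$(c)$ is feasible. Its solutions are the solutions of the old state that maximise $\sum_jc^j\cdot x^j$.
\end{lemma}
\begin{proof}
The function $G$ is convex. Consider the finite arrangement of hyperplanes $q_i-q_k=c^j_i-c^j_k$, for $j\in J$ and distinct $i,k\in V$. Within each region, the coordinates of every $c^j-q$ keep their order. So $G$ is affine on each region, and in particular it is cellwise affine.

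Every solution $(x^j)$ of the old state satisfies
\begin{equation}\label{eq:weak}
G(q)\ge\sum_jc^j\cdot x^j ,
\end{equation}
so $G$ is bounded below. The closed regions contain no lines, because the arrangement includes a hyperplane of constant $q_i$ for each $i\ge1$. Hence $G$ attains its minimum at a vertex. The equations defining that vertex form a spanning tree on $V$, so it is integral and has entries of size at most $nU$.

Let $q$ be any minimiser and $F_j=Q_j[\C^j|(c^j-q)]$. By Lemma~\ref{lem:faces}, the subdifferential of $G$ at $q$ is the projection of $t-\sum_jF_j$ to the coordinates $1,\dots,n$. It contains $0$, so there are $x^j\in F_j$ whose sum agrees with $t$ on these coordinates. The sum also agrees with $t$ on good $0$, since every point of $\sum_jQ_j$ has total $t(V)$. Thus the new state is feasible. Finally, equality holds in \eqref{eq:weak} at this $q$ exactly when $x^j\in F_j$ for all $j$, which proves the last claim.
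\end{proof}

\begin{lemma}\label{lem:circulation}
After \textsc{Shift}$(c)$, and after any further refinement, the alternating sum of $c$ around every cycle of $\Gamma$ is zero.
\end{lemma}
\begin{proof}
If the cycle passes from $i$ to $k$ through a block of bidder $j$, then $c^j_i-c^j_k=q_i-q_k$. The right-hand sides sum to zero around the cycle.
\end{proof}

\subsection{Halving the number of cycles}\label{sec:cycles}

We use the following fact about multigraphs, proved in Appendix~\ref{app:girth}. Loops and pairs of parallel edges count as cycles.

\begin{lemma}\label{lem:girth}
A multigraph with $\mu\ge1$ edges and no cycle of length at most $2\lfloor\log_2\mu\rfloor+3$ contains a forest with at least $\mu/2$ edges.
\end{lemma}

\begin{lemma}\label{lem:halve}
If one pass through the while loop of \textsc{Allocate} turns $\Gamma$ into $\Gamma'$, then $\mu(\Gamma')\le\mu(\Gamma)/2$.
\end{lemma}
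\begin{proof}
Let $\mu=\mu(\Gamma)$ and $\gamma=2\lfloor\log_2\mu\rfloor+3$. Splitting vertices creates no cycles, so the forest chosen in line 3 is still acyclic in $\Gamma'$. Contract its edges in $\Gamma'$. This leaves a multigraph on the $\mu$ numbered edges.

Suppose that this multigraph has a cycle with edge set $A$, where $|A|\le\gamma$. Adding forest edges extends it to a cycle of $\Gamma'$ whose numbered edges are exactly $A$. By Lemma~\ref{lem:circulation}, there are signs $\delta_e\in\{-1,1\}$ such that
\[
\sum_{e\in A}\delta_e\,e^k\equiv0\pmod P\qquad(k=0,\dots,\gamma-1).
\]
The elements of $A$ are distinct modulo $P$. So the first $|A|$ equations have an invertible Vandermonde matrix, and they force $\delta_e\equiv0$. This is a contradiction.

By Lemma~\ref{lem:girth}, at least $\mu/2$ of the numbered edges form a forest in the contracted graph. Together with the contracted edges, they form a forest in $\Gamma'$ that omits at most $\mu/2$ edges.
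\end{proof}

\subsection{Correctness and running time}

Let $\ell=\log_2(2n|J|)$.

\begin{theorem}\label{thm:main}
\textsc{Allocate} solves the decomposition problem deterministically, with $O(n\ell^4)$ greedy queries to each bidder and $O(n^2|J|\ell^5+n^3\ell^6)$ further operations. In particular, it solves the allocation problem for valid bid lists with arbitrary integer weights in
\[
O\bigl((n^2|\B|+n^3)\,\ell^6\bigr)
\]
operations.
\end{theorem}
\begin{proof}
The state stays feasible by Lemma~\ref{lem:shift}. Initially $\mu(\Gamma)\le N|J|$, so by Lemma~\ref{lem:halve} the graph is a forest after $O(\ell)$ passes. Lemma~\ref{lem:peel} then returns integer points $x^j\in Q_j$ that sum to $t$.

Each pass makes $O(\ell)$ calls to \textsc{Shift}, with entries at most $U=2N|J|$. The $O(\ell^2)$ calls to \textsc{Minimise} therefore have $\Lambda=O(\ell^2)$. By Theorem~\ref{thm:min}, they need $O(n\ell^4)$ subgradients and $O(n^3\ell^6)$ operations in total. Each subgradient takes one greedy query per bidder and $O(n|J|\ell)$ operations for sorting and addition. Building the graphs, sieving for primes and computing the shifts take $O(n|J|\ell^3)$ operations.

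For bid lists, Lemma~\ref{lem:demand} answers one greedy query to every bidder in $O(n|\B|)$ operations in total, and $|J|\le|\B|$.
\end{proof}

\paragraph{Choosing among allocations.}
The auctioneer may wish to favour some bidders on some goods. Suppose that she states this through integer scores $c^j_i\in[0,U]$. We call \textsc{Shift}$(c)$ once before entering the while loop. By Lemma~\ref{lem:shift}, the output then has the highest total score among all equilibrium allocations. The extra cost is one call to \textsc{Minimise} with $K=nU$.

\paragraph{Other input models.}
Our algorithms see the bidders only through greedy queries. This has the following consequences, proved in Appendix~\ref{app:other}.

\begin{corollary}\label{cor:other}
There are deterministic algorithms for the following tasks.
\begin{enumerate}
\item Suppose that the bidders have integer-valued strong-substitutes valuations on finite domains, each given by an oracle that returns one demanded bundle at any real prices. Given integral clearing prices, find an equilibrium allocation with $O(n\ell^4)$ queries to each bidder.
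\item Given two integer-valued submodular functions on $n\geq2$ elements whose base polytopes intersect, find a common integral base with $O(n^2\log^4n)$ evaluations and $O(n^3\log^6n)$ further operations.
\item Minimise a real-valued submodular function on $n\geq2$ elements with $O(n^2\log^2n)$ evaluations and $O(n^3\log^4n)$ further operations.
\end{enumerate}
\end{corollary}

\section{Conclusions and open questions}

Allocation in a strong-substitutes product-mix auction reduces to polylogarithmically many price computations. Each of these can be done deterministically with a near-linear number of passes over the bids, whatever the quantities involved.

Several questions remain. We have not tried to minimise the logarithmic factors, and the behaviour of \textsc{Cut} in finite precision needs to be studied before it is used in practice. Corollary~\ref{cor:prices} still depends on $\log M$, and we do not know whether $\tO(n)$ passes suffice to find prices when the bid values are arbitrary. Finally, our bound exceeds the input size by a factor of about $n$ when $|\B|\ge n$. Closing this gap would seem to require more of the bidding language than its ability to answer demand queries quickly.

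\begin{thebibliography}{99}\small

\bibitem[Anari and Vazirani(2020)]{AnV}
N.~Anari and V.~V. Vazirani. Matching is as easy as the decision problem, in the NC model. In \emph{ITCS}, 2020.

\bibitem[Atkinson and Vaidya(1995)]{AV95}
D.~S. Atkinson and P.~M. Vaidya. A cutting plane algorithm for convex programming that uses analytic centers. \emph{Mathematical Programming}, 69, 1995.

\bibitem[Awerbuch(1985)]{Awe85}
B.~Awerbuch. Complexity of network synchronization. \emph{Journal of the ACM}, 32, 1985.

\bibitem[Baldwin et~al.(2023)]{BGKL}
E.~Baldwin, P.~W. Goldberg, P.~Klemperer and E.~Lock. Solving strong-substitutes product-mix auctions. arXiv:1909.07313, version of July 2023.

\bibitem[Cole et~al.(1989)]{CSSS}
R.~Cole, J.~S. Salowe, W.~L. Steiger and E.~Szemer\'edi. An optimal-time algorithm for slope selection. \emph{SIAM Journal on Computing}, 18, 1989.

\bibitem[Edmonds(1970)]{Edm70}
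J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, 1970.

\bibitem[Eickhoff et~al.(2023)]{ENPRVV}
K.~Eickhoff, M.~Neuwohner, B.~Peis, N.~Rieken, L.~Vargas Koch and L.~A. V\'egh. Faster dynamic auctions via polymatroid sum. arXiv:2310.08454, 2023.

\bibitem[Ene and Nguyen(2026)]{EN}
A.~Ene and H.~L. Nguyen. A faster strongly polynomial time algorithm for submodular function minimization. arXiv:2610.25403, 2026.

\bibitem[Fenner et~al.(2016)]{FGT}
S.~Fenner, R.~Gurjar and T.~Thierauf. Bipartite perfect matching is in quasi-NC. In \emph{STOC}, 2016.

\bibitem[Ghosh et~al.(2022)]{GGR}
S.~Ghosh, R.~Gurjar and R.~Raj. A deterministic parallel reduction from weighted matroid intersection search to decision. In \emph{SODA}, 2022.

\bibitem[Goldwasser and Grossman(2017)]{GG}
S.~Goldwasser and O.~Grossman. Bipartite perfect matching in pseudo-deterministic NC. In \emph{ICALP}, 2017.

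\bibitem[Hazan et~al.(2007)]{HAK}
E.~Hazan, A.~Agarwal and S.~Kale. Logarithmic regret algorithms for online convex optimization. \emph{Machine Learning}, 69, 2007.

\bibitem[Jiang(2022)]{Jia22}
H.~Jiang. Minimizing convex functions with rational minimizers. \emph{Journal of the ACM}, 70, 2022.

\bibitem[Jiang et~al.(2020)]{JLSW}
H.~Jiang, Y.~T. Lee, Z.~Song and S.~C. Wong. An improved cutting plane method for convex optimization, convex-concave games and its applications. In \emph{STOC}, 2020.

\bibitem[Jiang et~al.(2024)]{JLSZ}
H.~Jiang, Y.~T. Lee, Z.~Song and L.~Zhang. Convex minimization with integer minima in $\tO(n^4)$ time. In \emph{SODA}, 2024. Revised version: arXiv:2304.03426.

\bibitem[Klemperer(2010)]{Kle10}
P.~Klemperer. The product-mix auction: a new auction design for differentiated goods. \emph{Journal of the European Economic Association}, 8, 2010.

\bibitem[Lee et~al.(2015)]{LSW}
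Y.~T. Lee, A.~Sidford and S.~C. Wong. A faster cutting plane method and its implications for combinatorial and convex optimization. In \emph{FOCS}, 2015.

\bibitem[Lov\'asz(1983)]{Lov83}
L.~Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, 1983.

\bibitem[Murota(2003)]{Mur03}
K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem[Murota and Tamura(2003)]{MT03}
K.~Murota and A.~Tamura. Application of M-convex submodular flow problem to mathematical economics. \emph{Japan Journal of Industrial and Applied Mathematics}, 20, 2003.

\bibitem[Paes Leme and Wong(2020)]{PLW}
R.~Paes Leme and S.~C. Wong. Computing Walrasian equilibria: fast algorithms and structural properties. \emph{Mathematical Programming}, 179, 2020.

\bibitem[Shioura and Tamura(2015)]{ST15}
A.~Shioura and A.~Tamura. Gross substitutes condition and discrete concavity for multi-unit valuations: a survey. \emph{Journal of the Operations Research Society of Japan}, 58, 2015.

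\bibitem[Vaidya(1996)]{Vai96}
P.~M. Vaidya. A new algorithm for minimizing convex functions over convex sets. \emph{Mathematical Programming}, 73, 1996.

\end{thebibliography}

\appendix
\section{Deferred proofs}

\subsection{Proof of Lemma~\ref{lem:faces}}\label{app:faces}

Adding a constant to $d$ on one block of $\C$ does not change the maximisers over $Q[\C]$. So we may assume that $d$ takes values $\delta_1>\dots>\delta_k$ on the successive blocks of $\C|d$. Let $S_l$ be the union of the first $l$ of these blocks. For $x\in Q$,
\[
d\cdot x=\delta_k\rho(V)+\sum_{l<k}(\delta_l-\delta_{l+1})\,x(S_l).
\]
Each $x(S_l)$ is at most $\rho(S_l)$. Equality holds for all $l$ exactly on $Q[\C|d]$, which is a non-empty subset of $Q[\C]$. \qed

\subsection{Proof of Lemma~\ref{lem:combine}}\label{app:combine}

We count inversions, as in slope selection \citep{CSSS}. For a pair $\{i,k\}$ with $d'_i\ne d'_k$, call the zero of $\tau\mapsto v^{ik}\cdot(d+\tau d')$ its \emph{crossing}. The crossing lies in $(\alpha,\beta)$ exactly when $d+\alpha d'$ and $d+\beta d'$ order $i$ and $k$ strictly and oppositely. Merge sort counts such pairs in $O(N\log N)$ operations.

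Start with $(0,1)$, and repeatedly keep the open half that contains fewer crossings. After $\lceil\log_2(N^2/2)\rceil$ steps, the interval contains no crossing and has length greater than $N^{-2}$. Let $\tau$ be its midpoint. Then every root satisfies
\[
|v\cdot(d+\tau d')|\ge|v\cdot d'|/(2N^2).
\]
This proves the claim if $|v\cdot d|\le2|v\cdot d'|$. Otherwise $|v\cdot(d+\tau d')|\ge|v\cdot d|/2$, which also suffices. \qed

\subsection{Proof of Lemma~\ref{lem:girth}}\label{app:girth}

This is the ball-growing argument of \citet{Awe85}. Fix a non-isolated vertex. Let $W_r$ be the set of vertices within distance $r$ of it, and let $m_r$ be the number of edges with both ends in $W_r$. Take the least $r\ge1$ with $m_{r+1}\le2m_r$. Then $2^{r-1}\le m_r\le\mu$, so $r\le\lfloor\log_2\mu\rfloor+1$.

An edge inside $W_r$ that is not in a breadth-first tree would close a cycle of length at most $2r+1$. So $W_r$ induces a tree, with $m_r$ edges. At most $m_{r+1}\le2m_r$ edges meet $W_r$. Keep the tree, delete $W_r$, and repeat until no edges remain. The trees we keep are vertex-disjoint and contain at least half of the edges. \qed

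\subsection{Proof of Corollary~\ref{cor:other}}\label{app:other}

\paragraph{Part 1.}
Extend bundles, including $t$, by $x_0=-\sum_{i\ge1}x_i$. A strong-substitutes valuation then becomes an M-concave function \citep[Theorem 4.1]{ST15}, and so does the bidder's utility at any prices. Call $x$ and $x'$ \emph{neighbours} if $x'$ arises from $x$ by moving one unit between two coordinates. We use three facts about an M-concave function with finite domain \citep[Chapters 4 and 6]{Mur03}:
\begin{itemize}
\item its maximisers are the integer points of the base polytope of an integer-valued submodular function;
\item a point of the domain with no better neighbour is a maximiser;
\item if there are several maximisers, then each has a neighbour that is a maximiser.
\end{itemize}

By the first fact, allocation at the clearing prices $p$ is a decomposition problem. It remains to answer a greedy query with one demand query. Given an order, let $d_i$ be $-1/N$ times the position of $i$. Query the prices $p_i-d_i+d_0$, which adds $d\cdot x$ to the utility of each bundle $x$.

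Let $g$ be the required greedy vector. A neighbour of $g$ that is demanded at $p$ has a strictly smaller value of $d\cdot x$, by Lemma~\ref{lem:faces}. Any other neighbour loses at least $1$ in utility at $p$, and gains less than $1$ from $d$. So $g$ is strictly better than all its neighbours at the queried prices. By the other two facts it is the only demanded bundle. Theorem~\ref{thm:main} now applies.

\paragraph{Part 2.}
Let the functions be $\rho_1,\rho_2$, with base polytopes $Q_1,Q_2$ and ground set $V$. Then $-Q_2$ is the base polytope of $S\mapsto\rho_2(V\setminus S)-\rho_2(V)$. Apply Theorem~\ref{thm:main} to $Q_1$ and $-Q_2$ with $t=0$. Each greedy query takes $O(n)$ evaluations.

\paragraph{Part 3.}
Let $f$ be submodular on $E=\{1,\dots,n\}$, normalised so that $f(\emptyset)=0$. Its Lov\'asz extension $\hat f$ is the support function of its base polytope. It is convex and cellwise affine, and has greedy vectors as subgradients. It agrees with $f$ on the vertices of $[0,1]^n$, and attains its minimum over that cube at a vertex \citep{Lov83}.

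The $i$-th entry of any greedy vector lies between $f(E)-f(E\setminus\{i\})$ and $f(\{i\})$. Choose $L$ larger than the absolute values of these $2n$ numbers, and put
\[
G(x)=\hat f(x)+L\sum_{i\in E}\operatorname{dist}(x_i,[0,1]).
\]
Projecting a point outside the cube onto the cube strictly decreases $G$. So the integral minimisers of $G$ are exactly the indicators of the minimisers of $f$. Apply Theorem~\ref{thm:min} with $K=1$. Each subgradient takes $n$ evaluations. \qed

\end{document}
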